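\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fl}{fill}
\let\le\leqslant
\let\ge\geqslant
\title[Seidel Complementation and Cofilling]{Seidel Complementation, Set Systems\\ and the Cofilling Profile of the Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family of $d$-subsets of a finite set is minimal if no smaller family has the same coboundary modulo $2$. The cofilling profile $\varphi_d(\alpha)$ is the least asymptotic density of the coboundary of a minimal family of density at least $\alpha$. Matou\v{s}ek and Wagner asked whether $\varphi_d(\alpha)\sim\frac{d+1}{d}\alpha$ as $\alpha\to0$. They proved this for $d\le3$, and they also conjectured an exact formula.

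Using Seidel complementation of set systems, we answer their question positively for every $d$. We then express the second order term through the least density at which almost all Seidel complements can be almost minimal. Finally, we prove the exact formula for $d=3$ and all sufficiently small $\alpha$.
\end{abstract}
\maketitle

\section{Introduction}

An isoperimetric inequality bounds the boundary of a set in terms of its size. For a set $E$ of $d$-subsets of an $n$-set, the role of the boundary is played by the \emph{coboundary} $\delta E$. It consists of the $(d+1)$-sets that contain an odd number of members of $E$. Many systems have the same coboundary, so one considers only the smallest ones, which are called \emph{minimal}. Writing $\|\cdot\|$ for density, the \emph{cofilling profile} is
\[
\varphi_d(\alpha)=\liminf_{n\to\infty}\ \min\{\|\delta E\| : E\text{ minimal},\ \|E\|\ge\alpha\}.
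\]
For $d=2$, the minimal systems are the graphs with the fewest edges in their Seidel switching class \cite{Seidel}.

The basic bound $\varphi_d(\alpha)\ge\alpha$ was found by Linial, Meshulam and Wallach \cite{LM,MeW} in their study of random complexes. It was also found by Gromov \cite{Gromov}, who used it in his topological overlap theorem.

Matou\v{s}ek and Wagner \cite{MW} observed that complete multipartite systems give
\begin{equation}\label{eq:MW}
\varphi_d(\alpha)\le\frac{d+1}{d}\,\alpha(1-\sigma),\qquad
\text{where }\alpha=d!\,\sigma\Big(\frac{1-\sigma}{d}\Big)^{d-1},\quad \sigma\le\frac1{d+1}.
\end{equation}
They conjectured that equality holds. They also raised the weaker problem of proving $\varphi_d(\alpha)\ge\frac{d+1}{d}\alpha-o(\alpha)$ as $\alpha\to0$. They solved it for $d=2$ and for $d=3$, where their bound is $\frac43\alpha-O(\alpha^2)$.

Kr\'al', Mach and Sereni \cite{KMS} used flag algebras to show that $\varphi_2(\alpha)\ge\frac34\alpha(3-\sqrt{8\alpha+1})$ for $\alpha\le2/9$. Kozlov \cite{Kozlov} studied the graphs that attain the basic bound. To our knowledge, the weaker problem has remained open for every $d\ge4$, and equality in \eqref{eq:MW} was not known on any interval for any $d\ge3$.

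We prove three results.
\begin{itemize}
\item For every $d$ we have $\varphi_d(\alpha)=\frac{d+1}{d}\alpha-O_d(\alpha^2)$, which solves the weaker problem (Corollary~\ref{cor:first}). We also obtain the sharp expansion constant at every polynomial scale of $|E|$.
\item For every $d\ge2$,
\[
\varphi_d(\alpha)=\frac{d+1}{d}\,\alpha-\frac{d+1}{d^2\,\pi_{d-1}}\,\alpha^2+o(\alpha^2).
\]
Here $\pi_{d-1}\in[1/d!,\,d!/d^d]$ is the least positive density at which $(d-1)$-systems asymptotically attain the basic bound (Theorem~\ref{th:second}).
\item For $d=3$, equality holds in \eqref{eq:MW} for all sufficiently small $\alpha$ (Theorem~\ref{th:main}).
\end{itemize}
We do not prove the exact conjecture for $d\ge4$, or for $d=3$ in its whole range.

Our tool is Limouzy's \emph{Seidel complementation} \cite{Limouzy}, a switching determined by the neighborhood of one pivot vertex. It was introduced to characterize permutation graphs. We extend it to set systems and compare a minimal system with its complements. Averaging over all pivots is the known cone proof of the basic bound; for graphs, the complements are the descendants of a two-graph \cite{Seidel}. The gain comes from choosing the pivots. First we exclude the vertices with a large link. Then, for triple systems, we let each link choose between two random pivots.

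Two other ingredients have precedents. Separating heavy faces from light ones follows Kaufman, Kazhdan and Lubotzky \cite{KKL} and Evra and Kaufman \cite{EK}. The choice between two pivots is a threshold rounding in the spirit of \cite{CKR,KT}.

Section~\ref{sec:def} defines the operation and gives its elementary properties. Section~\ref{sec:heavy} determines the first order term, and Section~\ref{sec:bal} the second. Section~\ref{sec:triple} treats triple systems.

\section{Definitions and notations}\label{sec:def}

The ground set $V$ has $n$ vertices. A \emph{$d$-system} is a set $E\subseteq\binom Vd$, and its density is $\|E\|=|E|/\binom nd$. The symbol $+$ between systems denotes symmetric difference. We write $\delta_W$ for the coboundary on the ground set $W$ when this needs to be specified. The map $\delta$ is linear and $\delta\delta=0$. A \emph{cocycle} is a system $Z$ with $\delta Z=\varnothing$. Thus $E$ is minimal if and only if $|E\cap Z|\le|Z|/2$ for every cocycle $Z$.

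We write $E[W]$ for the set of members of $E$ contained in $W$. The \emph{link} of a set $S$ is the system $E_S=\{e\setminus S: S\subseteq e\in E\}$ on $V\setminus S$. For a system $Z$ on $V\setminus S$, put $S\vee Z=\{S\cup z:z\in Z\}$. ``Almost all'' means all but a fraction $o(1)$ as $n\to\infty$.

\begin{definition}[Seidel complement]
Let $E$ be a $d$-system with $d\ge1$, and let $v\in V$. The Seidel complement of $E$ at $v$ is
\[
E*v=E+\delta_{V\setminus v}(E_v).
\]
We denote by $E^v$ the set of members of $E*v$ that avoid $v$.
\end{definition}

For a graph, $\delta_{V\setminus v}(E_v)$ consists of all pairs formed by a neighbor and a non-neighbor of $v$. So $E*v$ is the operation of \cite{Limouzy}.

\begin{proposition}\label{prop:pivot}
We have $E^v=E+\delta_V(E_v)=(\delta E)_v$. In particular $\delta_V E^v=\delta E$, and every cocycle $Z$ equals $\delta_V(Z_v)$.
\end{proposition}
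\begin{proof}
A $d$-set containing $v$ belongs to $\delta_V(E_v)$ exactly when it belongs to $E$. So none of the three systems has a member through $v$. A $d$-set $e$ avoiding $v$ belongs to each of them exactly when $e\cup\{v\}$ contains an odd number of members of $E$.
\end{proof}

\begin{proposition}\label{prop:her}
Every subsystem and every link of a minimal system is minimal.
\end{proposition}
\begin{proof}
For subsystems this follows from the criterion above. If $Z$ is a cocycle on $V\setminus S$, then $S\vee Z$ is a cocycle on $V$, and $|E_S\cap Z|=|E\cap(S\vee Z)|$. This proves the claim for links.
\end{proof}

\begin{proposition}\label{prop:basic}
A minimal $d$-system $E$ satisfies $(d+1)|\delta E|\ge n|E|$. If a set $H$ meets every member of $E$, then $d\,|\delta E|\ge(n-|H|)|E|$.
\end{proposition}
\begin{proof}
The case $d=0$ is immediate. Otherwise Proposition~\ref{prop:pivot} gives $|(\delta E)_v|=|E^v|\ge|E|$ for every $v$. Summing over $v\in V$ proves the first inequality. For the second, sum over $v\notin H$, and note that each member of $\delta E$ has at most $d$ vertices outside $H$.
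\end{proof}

\begin{proposition}\label{prop:cut}
Let $H\subseteq V$. Let $E_1$ consist of the members of $E$ that meet $H$, and let $E_0=E\setminus E_1$. Then
\[
|\delta E|\ge|\delta E_1|+|\delta E_0|-2|H||E_0|.
\]
\end{proposition}
\begin{proof}
We have $\delta E=\delta E_1+\delta E_0$. A member of $\delta E_1\cap\delta E_0$ consists of a member of $E_0$ and a vertex of $H$.
\end{proof}

\section{Heavy links}\label{sec:heavy}

In this section we show that the large links of a sparse system contribute almost independently to its coboundary. An induction on the size of the links then gives the first order term.

\subsection{A splitting lemma}

\begin{lemma}\label{lem:split}
Let $E$ be a $d$-system, let $1\le s\le d$ and let $0<\eta\le1$. Suppose that $\|E_T\|\le\lambda$ for every $(s-1)$-set $T$. Call an $s$-set $S$ \emph{heavy} if $\|E_S\|>\eta$, and let $E'$ consist of the members of $E$ that contain no heavy set. With $\xi=2^d\lambda/\eta^2$,
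\[
|\delta E|\ge\big(|\delta E'|-\xi n|E'|\big)+\sum_{S\text{ heavy}}\big(|\delta E_S|-\xi n|E_S|\big).
\]
\end{lemma}
\begin{proof}
The average of $\|E_{T\cup\{x\}}\|$ over $x\notin T$ is $\|E_T\|$. So each $(s-1)$-set lies in at most $\lambda n/\eta$ heavy sets. Put $\theta=2^{d-1}\lambda/\eta$. Since $\binom d{s-1}\le2^{d-1}$, for each $d$-set $e$ there are at most $\theta n$ vertices $x\notin e$ that lie in a heavy subset of $e\cup\{x\}$.

This has two consequences. First, let $B$ be the family of $(d+1)$-sets that contain both a heavy set and a member of $E'$. Then $|B|\le\theta n|E'|$. Second, for a heavy $S$, the number of $(d+1)$-sets containing $S$ and another heavy set is at most
\[
\theta n\tbinom{n-s}{d-s}\le(\theta/\eta)\,n|E_S|.
\]

A $(d+1)$-set with no heavy subset belongs to $\delta E$ if and only if it belongs to $\delta E'$. So $\delta E$ has at least $|\delta E'|-|B|$ members of this kind.

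Now let $f\notin B$ be a $(d+1)$-set with exactly one heavy subset $S$. Every member of $E$ inside $f$ contains $S$. Hence $f\in\delta E$ if and only if $f\setminus S\in\delta E_S$. So $\delta E$ has at least
\[
\sum_{S\text{ heavy}}\big(|\delta E_S|-(\theta/\eta)n|E_S|\big)-|B|
\]
members of this second kind. Add the two counts, and use $2\theta\le\xi$ and $\theta/\eta\le\xi$.
\end{proof}

\subsection{The first order term}

\begin{theorem}\label{th:first}
For $1\le k\le d$ there is a constant $C_k$, depending only on $k$ and $d$, with the following property. If $E$ is a minimal $d$-system and $\|E_T\|\le\lambda$ for every $(d-k)$-set $T$, then
\[
|\delta E|\ge\Big(\frac1k-C_k\lambda-\frac{C_k}{n}\Big)n|E|.
\]
\end{theorem}
\begin{proof}
We argue by induction on $k$, applying Lemma~\ref{lem:split} with $s=d-k+1$.

If $k=1$, take $\eta=1/2$ and put $C_0=0$. The heavy sets are then the members of $E$, so $E'=\varnothing$. If $k\ge2$, choose $\eta\le1$ with $C_{k-1}\eta\le\frac1{k-1}-\frac1k$. The system $E'$ is minimal, and all its links at $s$-sets have density at most $\eta$, so the induction hypothesis applies to it. In both cases
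\[
|\delta E'|\ge\Big(\frac1k-\frac{C_{k-1}}n\Big)n|E'|.
\]

Each $E_S$ is a minimal $(k-1)$-system on $n-s$ vertices. Proposition~\ref{prop:basic} gives $|\delta E_S|\ge(\frac1k-\frac dn)n|E_S|$. Finally $|E'|+\sum_S|E_S|\ge|E|$. The result follows with $C_k=\max\{2^d/\eta^2,C_{k-1},d\}$.
\end{proof}

\begin{corollary}\label{cor:first}
For every $d\ge1$ we have $\varphi_d(\alpha)=\frac{d+1}{d}\alpha-O_d(\alpha^2)$ as $\alpha\to0$.
\end{corollary}
\begin{proof}
If $\alpha\le\|E\|\le2\alpha$, use Theorem~\ref{th:first} with $k=d$ and $\lambda=2\alpha$. If $\|E\|>2\alpha$, use the basic bound. The upper bound is \eqref{eq:MW}.
\end{proof}

\begin{rem}[All scales]
Theorem~\ref{th:first} shows that a minimal system with $|E|=o(n^k)$ satisfies $|\delta E|\ge(1/k-o(1))n|E|$. The constant $1/k$ is sharp. Split $V$ into $d-k$ singletons, a nonempty part of size $a=o(n)$, and $k$ parts of size $b$. Let $E$ consist of the transversals of all the parts except the last. Then $|E|=ab^{k-1}$ and $|\delta E|=b|E|$. Each $d$-set lies in at most $b$ members of $\delta E$, so $E$ is minimal.
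\end{rem}

\section{Seidel balanced systems}\label{sec:bal}

Limouzy calls a graph \emph{Seidel complement stable} if it is isomorphic to all its Seidel complements. We need an asymptotic version of this notion that records only sizes.

\subsection{The threshold}

\begin{definition}[Seidel balanced]
A sequence of minimal $d$-systems with $n\to\infty$ is Seidel balanced of density $\beta>0$ if $\|E\|\to\beta$ and $\|\delta E\|\to\beta$. We denote by $\pi_d$ the infimum of these densities.
\end{definition}

By Proposition~\ref{prop:pivot}, $\|\delta E\|$ is the mean of the densities $\|E^v\|$, up to $o(1)$. So a sequence is Seidel balanced exactly when $|E^v|=|E|+o(n^d)$ for almost all $v$.

\begin{proposition}\label{prop:pi}
We have $\dfrac1{(d+1)!}\le\pi_d\le\dfrac{(d+1)!}{(d+1)^{d+1}}$, and the infimum is attained.
\end{proposition}
\begin{proof}
The upper bound comes from \eqref{eq:MW} with $\sigma=1/(d+1)$. Once $\pi_d>0$ is known, a diagonal argument shows that it is attained.

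Take a Seidel balanced sequence of density $\beta$, and put $F=\delta E$. Then $\|F_v\|=\beta+o(1)$ for almost all $v$. We claim that, for $2\le k\le d+1$ and almost all $k$-sets $S$,
\begin{equation}\label{eq:near}
\|F_S\|\le\|\delta F_S\|+o(1).
\end{equation}
This is trivial for $k=d+1$, so let $k\le d$.

Fix $v$ with $|E^v|=|E|+o(n^d)$, and put $A=E^v$. For each $(k-1)$-set $T$, choose a cocycle $Z_T$ on $V\setminus T$ such that $A_T+Z_T$ is minimal. Put $g_T=|A_T|-|A_T+Z_T|\ge0$. Add each cocycle $T\vee Z_T$ to $A$ independently with probability $p$. A $d$-set belongs to at most $2^d$ of these cocycles. So the expected size of the result is
\[
|A|-p\sum_Tg_T+O(p^2n^d).
\]
This is at least $|E|$. Since $p>0$ is arbitrary, $\sum_Tg_T=o(n^d)$.

Thus, for almost all $T$, the system $A_T$ is within density $o(1)$ of a minimal one with the same coboundary. For $v\notin T$ we have $A_T=F_{T\cup\{v\}}$, apart from the isolated vertex $v$. The basic bound now gives \eqref{eq:near}.

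Since $F$ is a cocycle, $\delta F_S=\sum_{u\in S}F_{S\setminus u}[V\setminus S]$. Hence, for almost all $S$,
\[
\|F_S\|\le\sum_{u\in S}\|F_{S\setminus u}\|+o(1).
\]
By induction, $\|F_S\|\le k!\,\beta+o(1)$ for almost all $k$-sets $S$. As $F$ has positive density, this holds for some $S\in F$. For this $S$ we have $\|F_S\|=1$, so $1\le(d+1)!\,\beta$.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $d\ge2$ and $0<\beta<\pi_{d-1}$. There are $\gamma,\alpha_0>0$ such that the following holds for large $n$. If $E$ is a minimal $d$-system with $\|E\|\le\alpha_0$ and $\|E_v\|\le\beta$ for all $v$, then $|\delta E|\ge(1/d+\gamma)n|E|$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{th:first} with $k=d-1$. It gives $\eta,\gamma>0$ such that, for large $n$, every minimal $d$-system $A$ whose vertex links have density at most $\eta$ satisfies
\begin{equation}\label{eq:gap}
|\delta A|\ge(1/d+2\gamma)\,n|A|.
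\end{equation}
After decreasing $\gamma$, inequality \eqref{eq:gap} also holds for every minimal $(d-1)$-system $A$ on $n-1$ vertices with density in $[\eta,\beta]$. Otherwise, passing to a subsequence would give a Seidel balanced sequence of density in $[\eta,\beta]$.

Now apply Lemma~\ref{lem:split} with $s=1$ and $\lambda=\alpha_0=\gamma\eta^2/2^d$. Both $E'$ and the heavy links satisfy \eqref{eq:gap}, and $\xi=\gamma$.
\end{proof}

\subsection{The second order term}

\begin{theorem}\label{th:second}
For every $d\ge2$, as $\alpha\to0$,
\[
\varphi_d(\alpha)=\frac{d+1}{d}\,\alpha\Big(1-\frac{\alpha}{d\,\pi_{d-1}}\Big)+o(\alpha^2).
\]
\end{theorem}
\begin{proof}
\emph{Lower bound.} Fix $\beta<\pi_{d-1}$. Let $E$ be minimal, of density $a$. By the basic bound we may assume that $\alpha\le a\le2\alpha$. Let $H=\{v:\|E_v\|>\beta\}$, and write $|H|=hn$. The mean of $\|E_v\|$ is $a$, so $h\le a/\beta$. More precisely,
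\[
\sum_{v\in H}|E_v|\le|E|+\binom{|H|}2\binom{n-2}{d-2}.
\]
This gives $h\beta\le a/d+(d-1)h^2/2$, so $h\le a/(d\beta)+O(a^2)$.

Split $E$ as in Proposition~\ref{prop:cut}. Apply Proposition~\ref{prop:basic} to $E_1$ and Lemma~\ref{lem:gap} to $E_0$. For small $\alpha$ we obtain
\[
|\delta E|\ge\frac{1-h}{d}\,n|E_1|+\Big(\frac1d+\gamma-2h\Big)n|E_0|\ge\frac{1-h}{d}\,n|E|.
\]
Therefore $\varphi_d(\alpha)\ge\frac{d+1}d\alpha\big(1-\frac{\alpha}{d\beta}\big)-O(\alpha^3)$, for every $\beta<\pi_{d-1}$.

\smallskip\noindent
\emph{Upper bound.} Let $A$ be a minimal $(d-1)$-system on a set $L$. Add a set $H$ of new vertices with $d|H|\le|L|$, and put $E=\{e\cup\{u\}:e\in A,\ u\in H\}$. Then
\[
\delta E=\{f\cup\{u\}:f\in\delta_LA,\ u\in H\}.
\]

We show that $E$ is minimal. Let $\delta\widetilde E=\delta E$. The system $Z=\widetilde E[L]$ is a cocycle on $L$. Choose $v\in L$ with $|Z_v|\le d|Z|/|L|$. By Proposition~\ref{prop:pivot}, $Z=\delta_L(Z_v)$. For $u\in H$, the system $A'=\widetilde E_u[L]$ satisfies $\delta_LA'+Z=\delta_LA$. So $A'+Z_v$ has the same coboundary as $A$, and $|A'|\ge|A|-|Z_v|$. Consequently
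\[
|\widetilde E|\ge|Z|+|H|\big(|A|-|Z_v|\big)\ge|H||A|=|E|.
\]

Let $A$ run through a Seidel balanced sequence of density $\pi=\pi_{d-1}$, and let $|H|/n\to h<1/(d+1)$. Then
\[
\|E\|\to d\,h(1-h)^{d-1}\pi,\qquad \|\delta E\|\to(d+1)h(1-h)^d\pi.
\]
Let $h_\alpha$ be the least value of $h$ for which the first limit is $\alpha$. Letting $h$ decrease to $h_\alpha$ gives $\varphi_d(\alpha)\le\frac{d+1}d\alpha(1-h_\alpha)$. Finally $h_\alpha\ge\alpha/(d\pi)$.
\end{proof}

\begin{corollary}\label{cor:equiv}
The formula \eqref{eq:MW} gives $\varphi_d(\alpha)$ up to $o(\alpha^2)$ if and only if $\pi_{d-1}=d!/d^d$.
\end{corollary}

\section{Triple systems}\label{sec:triple}

In this section we remove the error term when $d=3$. The links of a triple system are graphs. We first describe the graphs that lie near the threshold, and then show how to switch many of them simultaneously.

We work with a set $L$ of $\ell$ vertices, where $\ell$ is large and divisible by $3$. The \emph{mass} of a $k$-system $X$ is $\mu(X)=|X|/\ell^k$. For a graph $G$ on $L$, let $\fl(G)$ be the least mass of a graph with the same coboundary. Implied constants are absolute.

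A \emph{tripartition} is a map $\chi:L\to\{1,2,3\}$, with parts $L_1,L_2,L_3$. We put
\[
y_i=\mu(L_i)-\tfrac13,\qquad Q(\chi)=y_1^2+y_2^2+y_3^2.
\]
Let $K_\chi$ be the system of triples that meet all three parts. Let $K^i_\chi$ be the complete bipartite graph between the two parts other than $L_i$. Then $\delta K^i_\chi=K_\chi$. Moreover $K_\chi^i=(K_\chi)_v$ for $v\in L_i$, so these three graphs are obtained from one another by Seidel complementation. Note that
\begin{equation}\label{eq:K}
\mu(K_\chi)=\tfrac1{27}-\tfrac16Q(\chi)+y_1y_2y_3\le\tfrac1{27}.
\end{equation}

\subsection{Graphs near the threshold}

The equality $\pi_2=2/9$ already follows from \cite{KMS}. We need it together with the structure of the extremal graphs.

\begin{lemma}\label{lem:stab}
Consider minimal graphs $G$ on $L$ with $\ell\to\infty$, $\mu(G)\to m\in(0,1/9]$ and $\mu(\delta G)\to m/3$. Then $m=1/9$. Moreover $G$ differs by mass $o(1)$ from a complete bipartite graph whose sides have mass $1/3+o(1)$. In particular $\pi_2=2/9$.
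\end{lemma}
\begin{proof}
Let $d_v=\mu(N(v))$, and let $x_v$ be the mass of the edges with exactly one end in $N(v)$. Then
\[
\mu(G^v)-\mu(G)=d_v(1-d_v)-2x_v.
\]
This quantity is nonnegative and has mean $o(1)$. So $2x_v=d_v(1-d_v)-o(1)$ for almost all $v$. Since $x_v\le1/9+o(1)$ and $d_v\le1/2$, these vertices satisfy $d_v\le1/3+o(1)$.

On the other hand, $x_v\le\ell^{-1}\sum_{w\in N(v)}d_w$. Averaging over $v$ gives $\Ex\,x_v\le\Ex\,d_v^2$, and so $\Ex\,d_v(1-3d_v)\le o(1)$. Hence almost every vertex either has $d_v=o(1)$, or has $d_v=1/3+o(1)$ and $x_v=1/9+o(1)$. Call the latter vertices \emph{full}.

Since $m>0$, there is a full vertex $v$. So $m=1/9$, and almost all edges have exactly one end in $N(v)$. It follows that some $w\in N(v)$ is full and satisfies $\mu(N(w)\cap N(v))=o(1)$. Almost all edges also have exactly one end in $N(w)$. So almost all edges join $N(v)$ to $N(w)\setminus N(v)$. Both sets have mass $1/3+o(1)$, and the lemma follows.
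\end{proof}

\begin{lemma}\label{lem:local}
There is an absolute constant $\zeta>0$ with the following property. Let the pair $(\chi,D)$ minimize $|D|$ subject to $\delta G=K_\chi+\delta D$. If $\mu(D)\le\zeta$ and all $|y_i|\le\zeta$, then
\[
\mu(\delta G)\ge\mu(K_\chi)+\mu(D)/10.
\]
\end{lemma}
\begin{proof}
Give a triple the sign $-1$ if it belongs to $K_\chi$, and $+1$ otherwise. Then $|\delta G|-|K_\chi|$ is the sum of the signs over $\delta D$. For a triple with $j$ edges of $D$, the indicator of membership in $\delta D$ is $j-2\binom j2+4\binom j3$. The triangles of $D$ have mass $O(\mu(D)^{3/2})$. Therefore
\begin{equation}\label{eq:expand}
\mu(\delta G)-\mu(K_\chi)\ge\ell^{-2}\sum_{e\in D}\omega(e)-\ell^{-1}\sum_{v\in L}q_v-O(\sqrt\zeta\,)\mu(D).
\end{equation}
Here $\omega(e)=1$ if $e$ lies inside a part, and $\omega(e)=1/3$ otherwise. For $v\in L_1$ we put
\[
q_v=(a_1+a_2+a_3)^2-4a_2a_3,
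\]
where $a_i$ is the mass of the $D$-neighbors of $v$ in $L_i$. The definition is symmetric for the other parts. Write $a_v=a_1+a_2+a_3$.

Let $v\in L_1$. Moving $v$ to $L_2$ is compensated by complementing its $D$-neighborhood on $L_1\cup L_2$. We may also complement the whole neighborhood, which does not change $\delta D$. Combining the two changes complements it on $L_3$. The same holds with $2$ and $3$ exchanged. Since $|D|$ is minimum,
\[
a_1+a_2\le\tfrac13+O(\zeta),\qquad a_2,a_3\le\tfrac16+O(\zeta).
\]
Consequently
\begin{align*}
\ell^{-1}\sum_{e\ni v}\omega(e)-q_v
&=a_1(1-a_1-2a_2-2a_3)+a_2(\tfrac13-a_2)+a_3(\tfrac13-a_3)+2a_2a_3\\
&\ge\big(\tfrac16-O(\zeta)\big)a_v.
\end{align*}

Sum this inequality over $W=\{v:a_v>1/100\}$. The edges inside $W$ are counted twice, but their mass is $O(\mu(D)^2)$ because $\mu(W)\le200\mu(D)$. Each edge avoiding $W$ contributes at least $1/3$ to the first sum in \eqref{eq:expand}. For $v\notin W$ we have $q_v\le a_v/100$, which costs at most $\mu(D)/50$ in total. So the right side of \eqref{eq:expand} is at least $(\frac16-\frac1{50}-O(\sqrt\zeta))\mu(D)$.
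\end{proof}

\begin{lemma}\label{lem:struct}
There is an absolute constant $c\in(0,1/10)$ such that, for every $\rho>0$, some $\eps>0$ has the following property. If $\fl(G)\ge1/9-\eps$, then there are a tripartition $\chi$ with all $|y_i|\le\rho$ and a graph $D$ such that $\delta G=K_\chi+\delta D$ and
\[
\mu(\delta G)\ge\tfrac1{27}-0.17\,Q(\chi)+c\,\mu(D).
\]
\end{lemma}
\begin{proof}
We may take $\zeta\le10^{-4}$ in Lemma~\ref{lem:local}. By Lemma~\ref{lem:stab}, there is an absolute $\eps_0>0$ with the following property. If $\fl(G)\ge1/9-\eps_0$ and $\mu(\delta G)\le1/27+\eps_0$, then a minimizing pair $(\chi,D)$ satisfies the hypotheses of Lemma~\ref{lem:local}. Indeed, as $\eps_0\to0$ and $\ell\to\infty$, we have $\mu(D)\to0$. Then $\mu(K_\chi)\to1/27$, so $y_i\to0$. Put $c=\min\{\eps_0,1/340\}$ and $\eps=\min\{\eps_0,\rho/16\}$.

If $\mu(\delta G)>1/27+\eps_0$, take any tripartition with equal parts, and let $D=G+K^1_\chi$.

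Otherwise take a minimizing pair. By Lemma~\ref{lem:local} and \eqref{eq:K},
\[
\mu(\delta G)\ge\tfrac1{27}-0.17\,Q(\chi)+\mu(D)/10.
\]
If $y_j$ is the largest of the $y_i$, then $\fl(G)\le\mu(K_\chi^j)+\mu(D)\le1/9-y_j/4+\mu(D)$. So all $|y_i|\le2y_j\le8(\eps+\mu(D))$. If $\mu(D)\le\eps$, we are done.

In the remaining case all $|y_i|\le16\mu(D)$, and hence $\mu(\delta G)\ge1/27+\mu(D)/20$. Make the parts equal by moving vertices of total mass at most $16\mu(D)$. This replaces $D$ by a graph of mass at most $17\mu(D)$, and the new pair is as required.
\end{proof}

\subsection{Choosing between two pivots}

Fix $\tau>0$. Choose two vertices $v,w\in L$ and a number $t\in[0,\tau]$, uniformly and independently. For each tripartition $\chi$, define
\[
R_\chi=\begin{cases}(K_\chi)_w&\text{if }y_{\chi(w)}-y_{\chi(v)}>t,\\ (K_\chi)_v&\text{otherwise.}\end{cases}
\]
Thus $\chi$ uses the pivot $v$, unless $w$ is better by a random margin. All tripartitions use the same $v$, $w$ and $t$. The graph $R_\chi$ does not depend on how the parts are numbered.

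\begin{lemma}\label{lem:round}
Let $\tau$ be sufficiently small, and let $\rho\le\tau/2$. Let $\chi,\chi'$ be tripartitions with all $|y_i|,|y_i'|\le\rho$, and put $\phi=\fl(K^1_\chi+K^1_{\chi'})$. Then
\[
\Ex\,\mu(R_\chi)\le\frac19-\frac{0.11}{\tau}\,Q(\chi),\qquad
\Ex\,\mu(R_\chi+R_{\chi'})\le\frac{0.3}{\tau}\,\phi .
\]
\end{lemma}
\begin{proof}
Write $K=K_\chi$ and $K'=K_{\chi'}$. We have $\Ex\,\mu(K_v)=3\mu(K)\le1/9$. Let $\{i,j,k\}=\{1,2,3\}$ with $y_j>y_i$. The pivot moves from $L_i$ to $L_j$ with probability $\mu(L_i)\mu(L_j)(y_j-y_i)/\tau$, and this saves the mass $\mu(L_k)(y_j-y_i)$. So the expected saving is
\[
\frac{\mu(K)}\tau\sum_{i<j}(y_i-y_j)^2=\frac{3\mu(K)}{\tau}\,Q(\chi)\ge\frac{0.11}\tau\,Q(\chi).
\]
This proves the first inequality.

For the second, let $G_0$ be a graph of mass $\phi$ with $\delta G_0=K+K'$. Then $\mu(K+K')\le\phi$. So $(K+K')_v$ and $(K+K')_w$ each have expected mass at most $3\phi$. Also $\mu(K_v+K_w)\le2/9+O(\rho)$. Let $p$ be the probability that $\chi$ and $\chi'$ choose different pivots. By the triangle inequality,
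\[
\Ex\,\mu(R_\chi+R_{\chi'})\le6\phi+\big(\tfrac29+O(\rho)\big)p.
\]
As $\frac29\cdot1.34<0.3$, it suffices to show that $p\le1.34\,\phi/\tau$. Different choices require $t<2\rho$, so $p\le2\rho/\tau$. We may therefore assume that $\phi<2\rho$.

We first align the two tripartitions. Choose $z_i\in L_i$ at random for $i=1,2,3$. The triple $z_1z_2z_3$ fails to belong to $K'$ with probability $O(\rho)$. So does the triple obtained by replacing $z_{\chi(x)}$ with a random vertex $x$. Hence we can fix $z_1z_2z_3\in K'$ such that the failing vertices $x$ have mass $O(\rho)$. Renumber the parts of $\chi'$ so that $\chi'(z_i)=i$. The vertices on which $\chi$ and $\chi'$ disagree then have mass $\Delta=O(\rho)$.

Next we compare $\Delta$ with $\phi$. The triples of $K+K'$ with exactly one such vertex have mass at least $2\Delta(1/3-O(\rho))^2$. Each triple of $K+K'$ contains an edge of $G_0$. Each pair lies in at most $(2/3+2\rho)\ell$ triples of $K+K'$. Therefore $\Delta\le(3+O(\rho))\phi$.

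Put $r_i=y_i-y_i'$, so that $\sum_i|r_i|\le2\Delta$. With probability at least $1-2\Delta$, the tripartitions agree on both $v$ and $w$. For real numbers $s,s'$ we have $|s_+-s'_+|+|(-s)_+-(-s')_+|=|s-s'|$. Summing over the parts that contain $v$ and $w$ gives
\[
p\le2\Delta+\frac{1/9+O(\rho)}{\tau}\sum_{i<j}|r_i-r_j|
\le2\Delta+\frac{4/9+O(\rho)}{\tau}\,\Delta
\le\Big(\frac43+O(\tau)\Big)\frac\phi\tau .\qedhere
\]
\end{proof}

From now on, $c$ is the constant of Lemma~\ref{lem:struct}. We fix $\tau\le\min\{c/4,1/200\}$ small enough for Lemma~\ref{lem:round}. We put $\rho=\tau/2$ and take the corresponding $\eps<1/9$ from Lemma~\ref{lem:struct}.

\begin{proposition}\label{prop:core}
Let $E$ be a minimal triple system on the disjoint union $H\cup L$, with $E[L]=\varnothing$ and $h=|H|/\ell\le\min\{c/2,1/100\}$. Suppose that each graph $G_u=E_u[L]$, $u\in H$, satisfies $\fl(G_u)\ge1/9-\eps$. Then
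\[
\mu(\delta E)\ge\frac h{27}-1.6\,\tau\Big(\frac h9-\mu(E)\Big).
\]
\end{proposition}
\begin{proof}
For each $u\in H$, Lemma~\ref{lem:struct} gives a pair $(\chi_u,D_u)$. Put $R_u=R_{\chi_u}$ and $\phi_{uu'}=\fl(K^1_{\chi_u}+K^1_{\chi_{u'}})$. Define
\[
Q=\ell^{-1}\sum_uQ(\chi_u),\qquad N=\ell^{-1}\sum_u\mu(D_u),\qquad P=\ell^{-2}\sum_{\{u,u'\}}\phi_{uu'}.
\]
Let $\Phi_j$ be the mass of the members of $\delta E$ with exactly $j$ vertices in $H$. As $E[L]=\varnothing$, those with $j=1$ are described by the systems $\delta_LG_u$. So
\begin{equation}\label{eq:one}
\Phi_1\ge\tfrac h{27}-0.17\,Q+cN.
\end{equation}
For distinct $u,u'\in H$, put $X_{uu'}=\{x\in L:uu'x\in E\}$ and $F_{uu'}=(\delta E)_{\{u,u'\}}[L]$. Then
\begin{equation}\label{eq:pair}
F_{uu'}=G_u+G_{u'}+\delta_LX_{uu'}.
\end{equation}
It follows that $\phi_{uu'}\le\mu(F_{uu'})+\mu(D_u)+\mu(D_{u'})$. Summing gives
\begin{equation}\label{eq:P}
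P\le\Phi_2+hN.
\end{equation}

We now build a random system $E'$ with $\delta E'=\delta E$. The graphs $G_u$ and $R_u+D_u$ have the same coboundary. So they differ by $\delta_LW_u$ for some $W_u\subseteq L$. Add to $E$ the coboundary of the graph $\{ux:u\in H,\ x\in W_u\}$. This replaces every $G_u$ by $R_u+D_u$ and creates no triple inside $L$.

Next, for each pair $uu'$ whose current set $X_{uu'}$ has mass greater than $1/2$, add the coboundary of the single edge $uu'$. This complements that set, and otherwise changes only triples inside $H$. Call the resulting system $E'$ and its sets $X'_{uu'}$. Equation \eqref{eq:pair}, applied to $E'$, gives
\[
\mu(X'_{uu'})\le2\mu(\delta_LX'_{uu'})\le2\big(\mu(F_{uu'})+\mu(R_u+R_{u'})+\mu(D_u)+\mu(D_{u'})\big).
\]
Let $M$ be the mass of the members of $E'$ with exactly two vertices in $H$. By Lemma~\ref{lem:round},
\[
\Ex M\le2\Big(\Phi_2+\frac{0.3}\tau P+hN\Big).
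\]
If $uu'u''\in E'[H]$, then every $x\in L$ either belongs to one of the three corresponding sets $X'$ or satisfies $uu'u''x\in\delta E$. Hence $\mu(E'[H])\le\Phi_3+hM$.

Since $E$ is minimal, these bounds and Lemma~\ref{lem:round} give
\[
\mu(E)\le\Ex\,\mu(E')\le\frac h9-\frac{0.11}\tau Q+N+\Phi_3+2(1+h)\Big(\Phi_2+\frac{0.3}\tau P+hN\Big).
\]
Multiply by $1.6\,\tau$, and use \eqref{eq:P} and the bounds on $h$ and $\tau$:
\begin{align*}
0.176\,Q&\le1.6\,\tau\big(\tfrac h9-\mu(E)\big)+0.97(\Phi_2+hN)+1.6\,\tau(1.03N+2.02\,\Phi_2+\Phi_3)\\
&\le1.6\,\tau\big(\tfrac h9-\mu(E)\big)+cN+\Phi_2+\Phi_3 .
\end{align*}
Together with \eqref{eq:one} and $\mu(\delta E)\ge\Phi_1+\Phi_2+\Phi_3$, this proves the proposition.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{th:main}
There is $\sigma_0>0$ such that, for $0<\sigma\le\sigma_0$,
\[
\varphi_3\Big(\tfrac23\sigma(1-\sigma)^2\Big)=\tfrac89\sigma(1-\sigma)^3 .
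\]
That is, equality holds in \eqref{eq:MW} for $d=3$ and all sufficiently small $\alpha$.
\end{theorem}
\begin{proof}
Only the lower bound needs proof. Both polynomials increase for small $\sigma$, and the basic bound handles densities above $2\alpha$. Passing to a subsequence, it suffices to treat minimal systems with $\|E\|\to\frac23\sigma(1-\sigma)^2$, where $\sigma$ is fixed and small.

Let $H$ consist of the $\sigma n+O(1)$ vertices with the largest links, their number chosen so that $L=V\setminus H$ has size divisible by $3$. With $h=|H|/\ell$, we have $\mu(E)=h/9+o(1)$. We must prove that
\[
\mu(\delta E)\ge h/27-o(1).
\]
Split $E$ into $E_1$ and $E_0$ as in Proposition~\ref{prop:cut}. Both are minimal. There are two cases.

\smallskip\noindent
\textbf{(1)} Every $v\in L$ satisfies $\mu(E_v)\le1/9-\eps/2$. All vertex links of $E_0$ then have density at most $2/9-\eps<\pi_2$. Apply Lemma~\ref{lem:gap} to $E_0$ and Proposition~\ref{prop:basic} to $E_1$. For small $\sigma$, Proposition~\ref{prop:cut} gives
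\[
\mu(\delta E)\ge\tfrac13\mu(E_1)+\big(\tfrac13+\gamma-2h\big)\mu(E_0)\ge\tfrac13\mu(E)=\tfrac h{27}+o(1).
\]

\noindent
\textbf{(2)} Some $v\in L$ satisfies $\mu(E_v)>1/9-\eps/2$. By the choice of $H$, so does every $u\in H$. The graph $E_u$ is minimal. Any switching of $E_u[L]$ extends to a switching of $E_u$, and the pairs that meet $H$ have mass at most $h(1+h)$. So, for small $\sigma$,
\[
\fl(E_u[L])\ge\mu(E_u)-h(1+h)\ge\tfrac19-\eps .
\]
Thus Proposition~\ref{prop:core} applies to $E_1$, for which $h/9-\mu(E_1)=\mu(E_0)+o(1)$. Using the basic bound for $E_0$ and Proposition~\ref{prop:cut}, we conclude that
\[
\mu(\delta E)\ge\tfrac h{27}+\big(\tfrac14-2h-1.6\,\tau\big)\mu(E_0)-o(1)\ge\tfrac h{27}-o(1).\qedhere
\]
\end{proof}

\section{Conclusion and Perspectives}

Comparing a minimal system with suitably chosen Seidel complements gives the slope of the cofilling profile at the origin in every dimension. For triple systems it gives the profile itself near the origin.

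The main remaining question is whether $\pi_d=(d+1)!/(d+1)^{d+1}$ for $d\ge3$. By Corollary~\ref{cor:equiv}, a sparser Seidel balanced sequence would refute the conjecture of Matou\v{s}ek and Wagner in dimension $d+1$ at every sufficiently small density. Even a lower bound $\pi_d\ge C^{-d}$ would be of interest.

The constant $\sigma_0$ in Theorem~\ref{th:main} comes from a compactness argument, and we have not estimated it. The conjecture predicts that the formula holds up to $\sigma=1/4$.

\end{document}
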